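\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\CG}{\mathcal C_{[0,1]}(\Gamma)}
\newcommand{\1}{\mathbf 1}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }

\title{A short proof of the scaling limit\\ of biased voter models on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan showed that rescaled biased voter models on a metric graph converge to a stochastic FKPP equation with a nonlinear condition at the vertices. His proof uses Gaussian heat kernel bounds, obtained by Moser iteration, and a duality with diffusions that branch and coalesce according to local times. We give a short proof that needs neither. Tightness follows from one martingale estimate on the dyadic spectral blocks of a finite matrix. Uniqueness follows from a maximum principle for the moments. The volume-doubling and Poincar\'e hypotheses are not needed, and the meshes of different edges may shrink at unrelated rates.
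\end{abstract}

\section{Introduction}

A network of thin channels is naturally modeled by a metric graph, and a fluctuating density in it by a stochastic partial differential equation (SPDE) on that graph. Such equations were introduced by Cerrai and Freidlin \cite{CF}. When a favored type spreads through a randomly reproducing population, the relevant equation is the stochastic Fisher--Kolmogorov--Petrovsky--Piscounov (FKPP) equation
\[
\partial_tu=\alpha\,\Delta u+\beta\,u(1-u)+\sqrt{\gamma\,u(1-u)}\,\dot W
\]
on each edge, with a flux condition at each vertex. Fan \cite[Theorem 1]{Fan} derived it from a biased voter model (BVM).

\head{Main question and significance}
We ask how much analysis on the graph this derivation requires. The vertex condition is a nonlinear function of a point value, so the densities must be shown to converge locally uniformly, also near the vertices. The noise coefficient is not Lipschitz, so uniqueness needs its own argument. These two steps carry nearly all the difficulty. We show that both have elementary solutions.

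\head{Known results}
On the line, the convergence is due to Mueller and Tribe \cite{MT} for long range models and to Durrett and Fan \cite{DF} for models with demes. Tightness is deduced there from heat kernel estimates and a Kolmogorov-type criterion. Uniqueness comes from the duality of Shiga \cite{Shiga}; see also Athreya and Tribe \cite{AT}.

The only proof for graphs that we know is Fan's, which follows the same plan. It establishes a parabolic Harnack inequality uniformly in the mesh, and from it Gaussian bounds, H\"older estimates and a local central limit theorem. Its dual process is built from a diffusion on the graph, the local time of that diffusion at the vertices, and the collision local time of two copies.

\head{More related work}
Forien \cite{Forien} treats stepping stone models in a random environment, and Gonz\'alez Casanova and Yang \cite{GY} treat general reproduction mechanisms on the line. Both use discrete heat kernel estimates. Barnes, Mytnik and Sun \cite{BMS} and Koskela and Tough \cite{KT} prove uniqueness for irregular drifts by means of branching-coalescing duals. Fan, Sun and Yang \cite{FSY} study equations with Lipschitz coefficients on metric measure spaces.

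\head{Mathematical contributions}
We keep the usual scheme of tightness, identification and uniqueness. The identification is a condensed form of Fan's computation, including his cancellation of symmetric conductances at a vertex. The other two steps are replaced.

\begin{enumerate}[leftmargin=*]
\item \emph{Tightness without heat kernel bounds.} After a cutoff, the density solves a linear equation in finite dimensions, which we split into dyadic spectral blocks. The geometry enters only through two applications of the Cauchy--Schwarz inequality (Lemma \ref{L:CS}). The first is the familiar resistance bound; see \cite{Croydon}. Spectral estimates for particle systems appear in Blount \cite{Blount}, and Littlewood--Paley blocks are used for such systems in flat space by Mourrat and Weber \cite{MW} and by Klimek and Rosati \cite{KR}.

\item \emph{Uniqueness without a dual process.} The moments satisfy linear equations, whose operator is formally the generator of the dual in \cite{Shiga,Fan}. We compare two solutions of these equations at a maximum point. No diffusion or local time is constructed. The general link between comparison principles and martingale problems is developed by Costantini and Kurtz \cite{CK}, and moment equations are used for uniqueness in \cite{CLS}. Our test functions are truncated Gaussians, as in the classical theory of heat balls \cite{Watson}.

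\item \emph{Fewer hypotheses.} The theorem holds on every connected, locally finite graph whose edge lengths are bounded below.
\end{enumerate}

Beyond basic stochastic calculus and weak convergence, we quote one result: one-dimensional distributions determine the solutions of a martingale problem \cite{EK}. One index and some constants in the printed statement of \cite[Theorem 1]{Fan} need adjusting; Remark \ref{R:norm} gives the details.

Sections \ref{S:graph} and \ref{S:BVM} describe the equation and the model, and Section \ref{S:main} states the results. Section \ref{S:est} contains the deterministic estimates and Section \ref{S:proof} the proof of convergence. Uniqueness is proved in the Appendix.

\section{SPDE on metric graphs}\label{S:graph}

Let $\Gamma$ be a metric graph with vertex set $V$, edge set $E$, path metric $d$ and length measure $m$. Each edge is a compact interval or a half-line. We write $E(v)$ for the edges at $v$, a loop being counted once for each end. The derivative of $f$ at $v$ in the direction pointing into $e$ is $\partial_ef(v)$.

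\begin{assumption}\label{A:graph}
The graph is connected, its degrees are finite, and its edge lengths are bounded below by some $\ell_0>0$. The families $(\alpha_e)$, $(\beta_e)$, $(\gamma_e)$ and $(\hat\beta(v))$ are non-negative and bounded, and $\inf_e\alpha_e>0$.
\end{assumption}

In particular, closed balls are compact and meet finitely many edges. We regard $\alpha,\beta,\gamma$ as functions on $\Gamma$ that are constant on each edge, and put
\[
(f,g)=\int fg\,dm,\qquad \cL f=\alpha f'',\qquad \mu=\beta m+\sum_{v\in V}\hat\beta(v)\delta_v .
\]
Let $\CG$ be the Polish space of continuous maps $\Gamma\to[0,1]$, with the topology of locally uniform convergence.

\head{Gluing condition}
Let $\cD$ consist of the continuous, compactly supported functions $\phi$ that are $C^2$ on each closed edge and satisfy $\sum_{e\in E(v)}\alpha_e\partial_e\phi(v)=0$ at every vertex. Suppose $h$ is continuous on $\Gamma$, and is $C^1$ and piecewise $C^2$ on each edge. Two integrations by parts give
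\begin{equation}\label{green}
(h,\cL\phi)=(\cL h,\phi)+\sum_{v\in V}\phi(v)\sum_{e\in E(v)}\alpha_e\partial_eh(v),\qquad\phi\in\cD .
\end{equation}
In particular $(1,\cL\phi)=0$.

\head{The equation}
We study
\begin{equation}\label{spde}
\left\{\begin{aligned}
\partial_tu&=\alpha_e\Delta u+\beta_e\,u(1-u)+\sqrt{\gamma_e\,u(1-u)}\,\dot W&&\text{inside each }e\in E,\\
\textstyle\sum_{e\in E(v)}\alpha_e\partial_eu&=-\hat\beta(v)\,u(1-u)&&\text{at each }v\in V .
\end{aligned}\right.
\end{equation}
A \emph{weak solution} is a continuous adapted $\CG$-valued process $u$, on some filtered space carrying a space-time white noise $W$, such that for every $\phi\in\cD$ the process
\[
N_t(\phi):=(u_t,\phi)-(u_0,\phi)-\int_0^t\Big[(u_s,\cL\phi)+\int\phi\,u_s(1-u_s)\,d\mu\Big]ds
\]
equals the Walsh integral \cite{Walsh} of $\phi\sqrt{\gamma u(1-u)}$ against $W$ over $[0,t]\times\Gamma$. As usual, this is equivalent to the martingale problem
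\begin{equation}\label{MP}
N(\phi)\text{ is a martingale with }\ \langle N(\phi)\rangle_t=\int_0^t\big(\gamma u_s(1-u_s),\phi^2\big)\,ds,\qquad\phi\in\cD .
\end{equation}
We recall the reason in Section \ref{S:sol}.

\section{Rescaled biased voter model}\label{S:BVM}

In the $n$-th model, each edge $e$ has a mesh $1/L^e$ and a population size $M^e\in\mathbb N$. The index $n$ is mostly suppressed. Points called \emph{demes} are placed along the whole of $e$ at spacing $1/L^e$. The deme $x$ nearest to an endpoint $v$ of $e$ is an \emph{end deme at $v$}, and it satisfies
\begin{equation}\label{end}
1/L^e\le d(x,v)<2/L^e .
\end{equation}
Let $\Gamma^n$ be the set of demes. We write $x\sim y$ if $x,y$ are consecutive demes of an edge, or are distinct end demes at one vertex. For a deme $x$ on $e$ we put $L_x=L^e$ and $M_x=M^e$.

Deme $x$ holds $M_x$ individuals, each of type $0$ or $1$. For each individual $z$ in $x$ and each individual $w$ in a deme $y\sim x$ there are two Poisson clocks, and all clocks are independent. At rate $a_{xy}$, the individual $z$ adopts the type of $w$. At rate $b_{xy}\ge0$, it does so provided that $w$ has type $1$.

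Let $u^n_t(x)$ be the fraction of type $1$ in deme $x$ at time $t$. At a vertex, $u^n_t$ is defined as the average over the end demes there. Linear interpolation then makes $u^n$ a c\`adl\`ag process in $\CG$.

\section{Main results}\label{S:main}

The neutral rates are described by weights and conductances. The basic choice of weights is $m_n(x)=1/L_x$.

\begin{assumption}[Symmetric conductances]\label{A:C}
We are given numbers $m_n(x)>0$, and $C_{xy}=C_{yx}>0$ for $x\sim y$, with the following properties as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item On each edge $e$, the weight $m_n$ is constant and $L^em_n\to1$. Consecutive demes of $e$ have a common conductance $C_e$, and $C_e/L^e\to\alpha_e$.
\item For each vertex $v$, the products $C_{xy}\,d(x,y)$ over distinct end demes $x,y$ at $v$ stay bounded away from $0$ and $\infty$.
\end{enumerate}
\end{assumption}

\subsection{Scaling limit of BVM}

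\begin{theorem}\label{T}
Let Assumptions \ref{A:graph} and \ref{A:C} hold. Suppose that $u^n_0\to f_0$ in $\CG$, and that:
\begin{enumerate}[label=(\alph*)]
\item $\sup_e1/L^e\to0$;
\item $4L^e/M^e\to\gamma_e/\alpha_e$ for each $e$;
\item $a_{xy}=C_{xy}/(m_n(x)M_y)$ whenever $x\sim y$;
\item $b_{xy}=B_e$ whenever $y$ lies on $e$ and is not an end deme, and $2B_eM^e\to\beta_e$ for each $e$;
\item $\sum_y\sum_{x\sim y}b_{xy}M_y/L_x\to\hat\beta(v)$ for each $v$, where $y$ runs over the end demes at $v$.
\end{enumerate}
Then $u^n$ converges in distribution in $D([0,\infty),\CG)$ to a continuous process. This process is the weak solution of \eqref{spde} with $u_0=f_0$, which is unique in law.
\end{theorem}

\begin{remark}[Hypotheses]
Fan assumes a lower bound on edge lengths, volume doubling (which forces finite degrees) and a Poincar\'e inequality. Hence his graphs satisfy Assumption \ref{A:graph}. So do regular trees of degree at least three with unit edges, whose exponential growth excludes doubling. His condition on conductances prescribes positive limits for $C_{xy}\,d(x,y)$, and so implies Assumption \ref{A:C}.
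\end{remark}

\begin{remark}[Normalization]\label{R:norm}
In \cite{Fan}, condition (c) is printed as $a_{xy}=2C_{xy}L_y/M_y$, and the sum in (e) has a factor $4$.

The computation at the vertices in \cite[Section 6.1]{Fan} uses $L_x$ in place of $L_y$. This is our case $m_n(x)=1/L_x$, with arbitrary meshes. The printed index is covered too if $L^e/L\to1$ for all $e$ and some sequence $L$: use the weights $L_x/L^2$ and the conductances $C_{xy}L_xL_y/L^2$. For general meshes it cannot be the intended one. Take two unit edges joined at a vertex, with $L^e=2L^{\tilde e}$ and no bias. The printed rates make $\sum_xL_xu^n_t(x)$ a martingale, so any limit conserves $\E\big(4\int_eu_t+\int_{\tilde e}u_t\big)$. Equation \eqref{spde} does not.

The factors $2$ and $4$ only relabel the coefficients. If they are kept, Theorem \ref{T} gives convergence to \eqref{spde} with $(2\alpha,\beta,2\gamma,\hat\beta/4)$ in place of $(\alpha,\beta,\gamma,\hat\beta)$. The factors $\frac12$ in the weak formulation in \cite{Fan} are a further relabeling. We have chosen the constants so that the limit is exactly \eqref{spde}.
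\end{remark}

\subsection{Uniqueness for the stochastic FKPP equation}

Existence of a solution comes out of the proof of Theorem \ref{T}. Uniqueness is proved separately, in Section \ref{S:unique}.

\begin{lemma}[Weak uniqueness]\label{L:unique}
Under Assumption \ref{A:graph}, two continuous $\CG$-valued solutions of \eqref{MP} with the same initial law have the same law.
\end{lemma}

\bigskip\noindent{\bf\Large Proofs.}
In Sections \ref{S:est} and \ref{S:proof}, the hypotheses of Theorem \ref{T} hold and $n$ is large. Constants $c$ may depend on the compact sets, time horizon and test functions in use. They never depend on $n$ or on the block index $j$.

\section{Uniform spectral estimates}\label{S:est}

By Assumption \ref{A:C}, \eqref{end} and (b), for demes $x$ in a compact set and $y\sim x$,
\begin{equation}\label{local}
c^{-1}\le C_{xy}\,d(x,y)\le c,\qquad\sum_{y\sim x}C_{xy}\le cL_x,\qquad L_x\le cM_x .
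\end{equation}
Define
\[
(f,g)_n=\sum_xm_n(x)f(x)g(x),\qquad \cL_nf(x)=\frac1{m_n(x)}\sum_{y\sim x}C_{xy}\big(f(y)-f(x)\big).
\]
The operator $\cL_n$ is symmetric for this inner product.

Fix a closed ball $K$ of positive radius, and let $G$ be the finite set $K\cap\Gamma^n$. For $f:G\to\R$, define $\cL_Gf$ by keeping only the terms with $y\in G$. Put $A=I-\cL_G$ and
\[
\|f\|_2^2=(f,f)_n,\qquad \cE(f)=\frac12\sum_{x,y\in G,\ x\sim y}C_{xy}\big(f(x)-f(y)\big)^2,\qquad \|f\|_H^2=\|f\|_2^2+\cE(f).
\]
Then $\|f\|_H^2=(f,Af)_n$ and $\|f\|_2\le c\|f\|_\infty$. The matrices $P_t=e^{-tA}$ are defined for all real $t$. For $t\ge0$ they contract $\|\cdot\|_H$. They also contract $\|\cdot\|_\infty$, since $e^tP_t$ is a stochastic matrix.

\begin{lemma}\label{L:CS}
For $f:G\to\R$ and $x,y\in G$,
\[
|f(x)-f(y)|\le c\,d(x,y)^{1/2}\|f\|_H,\qquad \|f\|_\infty^2\le c\,\|f\|_2\|f\|_H .
\]
\end{lemma}

\begin{proof}
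The ball $K$ is a connected union of finitely many intervals of positive length, each within an edge. So $x$ and $y$ are joined in $K$ by a simple path of length at most $c\,d(x,y)$. Successive demes on this path are neighbors, and the reciprocals of their conductances sum to at most $c\,d(x,y)$ by \eqref{local}. Cauchy--Schwarz gives the first bound.

Now let $x,y$ lie in the same interval. Summing over its pairs of consecutive demes $a,b$,
\[
f(x)^2\le f(y)^2+\sum|f(a)-f(b)|\,|f(a)+f(b)|\le f(y)^2+c\,\cE(f)^{1/2}\|f\|_2 .
\]
Averaging over $y$ gives the second bound.
\end{proof}

For $j\ge0$, let $\Pi_j$ be the orthogonal projection onto the span of the eigenvectors of $A$ with eigenvalue in $[4^j,4^{j+1})$. Since $A\ge I$, we have $\sum_j\Pi_j=I$. Define $k^j_{r,x}:G\to\R$ by $P_r\Pi_jf(x)=(k^j_{r,x},f)_n$.

\begin{lemma}\label{L:block}
For $j\ge0$, $r\ge-4^{-j}$ and $x\in G$,
\begin{equation}\label{block}
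\|k^j_{r,x}\|_2\le c\,2^{j/2}e^{-4^jr},\qquad \|k^j_{r,x}\|_H\le c\,2^{3j/2}e^{-4^jr},\qquad \|P_r\Pi_jf\|_\infty\le c\,2^{-j/2}\|f\|_H .
\end{equation}
Moreover, there is a set $G_j\subset G$ of at most $c\,4^j$ demes such that $\|g\|_\infty\le2\max_{G_j}|g|$ for every $g$ in the range of $\Pi_j$.
\end{lemma}

\begin{proof}
For $g$ in the range of $\Pi_j$ we have $2^j\|g\|_2\le\|g\|_H\le2^{j+1}\|g\|_2$. Hence $\|g\|_\infty\le c\,2^{j/2}\|g\|_2$ by Lemma \ref{L:CS}. Also $\|P_rg\|_2\le e^4e^{-4^jr}\|g\|_2$ for $r\ge-4^{-j}$. Therefore
\[
\|P_r\Pi_jf\|_\infty\le c\,2^{j/2}e^{-4^jr}\|\Pi_jf\|_2 .
\]
This gives the first and third bounds in \eqref{block}. The second follows from the first, because $k^j_{r,x}$ lies in the range of $\Pi_j$.

By Lemma \ref{L:CS} again, $|g(x)-g(y)|\le c\,2^jd(x,y)^{1/2}\|g\|_\infty$. For a small constant $\varepsilon$, this is at most $\frac12\|g\|_\infty$ when $d(x,y)\le\varepsilon4^{-j}$. Cover $K$ by $c\,4^j$ intervals of at most that length, and choose a deme in each interval that contains one.
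\end{proof}

\section{Proof of Theorem \ref{T}}\label{S:proof}

We use the following standard bound. If a martingale $X$ starts at $0$, has jumps of size at most $a$, and has a continuous bracket with $\langle X\rangle_T\le a^2$, then for even $p\ge2$,
\begin{equation}\label{mart}
\E\sup_{t\le T}|X_t|^p\le c_p\,a^p .
\end{equation}
To see this, scale to $a=1$. For $|y|\le1$ we have $(x+y)^p-x^p-px^{p-1}y\le c'_p(1+x^p)y^2$. By It\^o's formula, $e^{-c'_p\langle X\rangle}(1+X^p)$ is a supermartingale. Thus $\E X_T^p\le e^{c'_p}$, and Doob's inequality gives \eqref{mart}.

\subsection{Approximate martingale problem}\label{S:mp}

Put $\mu_{xy}=m_n(x)M_yb_{xy}$, and write $u$ for $u^n_s$ in the next three displays. Only one deme changes at a time. By (c), $u(x)$ jumps by $+1/M_x$ and $-1/M_x$ at the respective rates
\[
\frac{M_x}{m_n(x)}\sum_{y\sim x}(C_{xy}+\mu_{xy})\,u(y)(1-u(x)),\qquad \frac{M_x}{m_n(x)}\sum_{y\sim x}C_{xy}\,u(x)(1-u(y)).
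\]
Set
\[
S_s(f)=\sum_x\sum_{y\sim x}\mu_{xy}f(x)\,u(y)(1-u(x))
\]
and
\[
\sigma_s(x)=\frac1{M_x}\sum_{y\sim x}\Big[(C_{xy}+\mu_{xy})\,u(y)(1-u(x))+C_{xy}\,u(x)(1-u(y))\Big].
\]
Compensating the jumps and using the symmetry of $\cL_n$, we get, for finitely supported $f$,
\begin{equation}\label{semi}
(u^n_t,f)_n=(u^n_0,f)_n+\int_0^t\big[(u^n_s,\cL_nf)_n+S_s(f)\big]ds+N^n_t(f).
\end{equation}
Here $N^n(f)$ is a martingale with $\langle N^n(f)\rangle_t=\int_0^t(\sigma_s,f^2)_n\,ds$.

\begin{lemma}\label{L:cons}
The measures $\sum_x\sum_{y\sim x}\mu_{xy}\delta_x$ converge vaguely to $\mu$. For $\phi\in\cD$, the signed measures $(\cL_n\phi)\,m_n$ have bounded total variation and converge weakly to $(\cL\phi)\,m$.
\end{lemma}

\begin{proof}
If $y$ lies on $e$ and is not an end deme, then $\sum_{x\sim y}\mu_{xy}=2B_eM^em_n(y)$. By (d), these terms converge to $\beta m$. By (e), the end demes $y$ at $v$ contribute $\hat\beta(v)\delta_v$ in the limit.

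By Taylor's formula, $\cL_n\phi-\cL\phi\to0$ uniformly over the demes that are not end demes. At an end deme $x$, the mass $\sum_{y\sim x}C_{xy}(\phi(y)-\phi(x))$ is bounded, by \eqref{local} and because $\phi$ is Lipschitz. Add these masses over the end demes at $v$. The terms joining two end demes cancel by symmetry. What remains converges to $\sum_{e\in E(v)}\alpha_e\partial_e\phi(v)=0$. Since these demes all tend to $v$, their contribution tends weakly to zero.
\end{proof}

By Lemma \ref{L:cons} and \eqref{local}, for $f$ supported in a fixed compact set and $x$ in that set,
\begin{equation}\label{bounded}
|S_s(f)|\le c\|f\|_\infty,\qquad \sigma_s(x)\le c .
\end{equation}

\head{Limiting martingale problem}
Suppose that a subsequence of $u^n$ converges in distribution to a continuous process $u$. By Skorokhod's representation we may assume that it converges almost surely, locally uniformly in $(t,x)$. Let $\phi\in\cD$. Lemma \ref{L:cons} and \eqref{semi} give $N^n_t(\phi)\to N_t(\phi)$.

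Since $4C_e/M^e\to\gamma_e$, we have $\sigma_s-\gamma u_s(1-u_s)\to0$ locally uniformly off the end demes. The end demes have vanishing $m_n$-mass, and $\sigma_s$ is bounded there. So $\langle N^n(\phi)\rangle_t$ converges to the integral in \eqref{MP}.

Finally, $N^n_t(\phi)$ and $\langle N^n(\phi)\rangle_t$ are functions of the path of $u^n$ up to time $t$. On bounded time intervals they are bounded by a constant, by \eqref{semi}, \eqref{bounded} and Lemma \ref{L:cons}. The martingale property of $N^n(\phi)$ and of $N^n(\phi)^2-\langle N^n(\phi)\rangle$ therefore passes to the limit. Thus
\begin{equation}\label{limit}
\text{every continuous subsequential limit of $u^n$ solves \eqref{MP}.}
\end{equation}

\subsection{Localized Green's function representation}

Fix $T>0$ and $\chi\in\cD$ with $0\le\chi\le1$. Given any compact set, we can choose $\chi$ equal to $1$ on it, by taking $\chi$ constant near each vertex. Apply Section \ref{S:est} to a ball $K$ that contains a neighborhood of the support of $\chi$, and let $U_t=\chi u^n_t$ on $G$.

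Equation \eqref{semi} with test function $\chi f$ says that $dU_t=(-AU_t+F_t)\,dt+d\cN_t$, where the vectors $F_t,\cN_t\in\R^G$ are defined by
\[
(F_t,f)_n=(U_t,f)_n+S_t(\chi f)+\big(u^n_t,\,\cL_G(\chi f)-\chi\cL_Gf\big)_n,\qquad (\cN_t,f)_n=N^n_t(\chi f).
\]
Consequently
\begin{equation}\label{duhamel}
Z_t:=U_t-P_tU_0=\int_0^tP_{t-s}F_s\,ds+\int_0^tP_{t-s}\,d\cN_s,\qquad\text{and}\quad\|Z_t\|_\infty\le1 .
\end{equation}
We need three bounds, in which $f_s$ is deterministic and $\Delta\cN_t$ denotes a jump:
\begin{equation}\label{three}
|(F_t,f)_n|\le c\|f\|_H,\qquad \Big\langle\int_0^\cdot(f_s,d\cN_s)_n\Big\rangle_t\le c\int_0^t\|f_s\|_2^2\,ds,\qquad \|\Delta\cN_t\|_H\le c .
\end{equation}
The second follows from \eqref{bounded}. For the third, a jump has the form $\pm\chi(x)\1_x/M_x$, and $\|\1_x\|_H^2\le cL_x\le cM_x$ by \eqref{local}. For the first, the last term of $(F_t,f)_n$ equals
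\[
(u^n_tf,\cL_G\chi)_n+\sum_{x,y\in G,\ x\sim y}C_{xy}\,u^n_t(x)\big(\chi(y)-\chi(x)\big)\big(f(y)-f(x)\big).
\]
Lemma \ref{L:cons} gives $(1,|\cL_G\chi|)_n\le c$, and hence $\cE(\chi)=-(\chi,\cL_G\chi)_n\le c$. By \eqref{bounded} and Cauchy--Schwarz, $|(F_t,f)_n|\le c\|f\|_\infty+c\,\cE(f)^{1/2}$. This is at most $c\|f\|_H$ by Lemma \ref{L:CS}.

\subsection{Tightness of approximate densities}

\begin{prop}\label{P:tight}
The sequence $u^n$ is tight in $D([0,\infty),\CG)$, and all its subsequential limits are continuous.
\end{prop}

The proof rests on the following estimate.

\begin{lemma}\label{L:key}
For all $j\ge0$, we have $\E\sup_{t\le T}\|\Pi_jZ_t\|_\infty\le c\,2^{-j/4}$.
\end{lemma}

\begin{proof}
Apply $\Pi_j$ to \eqref{duhamel}. By \eqref{three} and \eqref{block}, the first integral is then bounded at each $x$ by $c\int_0^\infty\|k^j_{r,x}\|_H\,dr\le c\,2^{-j/2}$.

For the second integral, let $t_i=i4^{-j}$ and consider the martingales
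\[
Y^i_t=\int_0^tP_{t_i-s}\Pi_j\,d\cN_s,\qquad 0\le t\le t_{i+1}.
\]
For $t\in[t_i,t_{i+1}]$, Lemma \ref{L:block} gives
\[
\Big\|\int_0^tP_{t-s}\Pi_j\,d\cN_s\Big\|_\infty=\|P_{t-t_i}Y^i_t\|_\infty\le\|Y^i_t\|_\infty\le2\max_{x\in G_j}|Y^i_t(x)| .
\]
By \eqref{three} and \eqref{block}, the real martingale $Y^i(x)$ has jumps of size at most $c\,2^{-j/2}$, and its bracket is at most
\[
c\int_{-4^{-j}}^\infty\|k^j_{r,x}\|_2^2\,dr\le c\,2^{-j}.
\]
There are at most $c\,2^{4j}$ pairs $(i,x)$ with $t_i\le T$ and $x\in G_j$. Summing \eqref{mart} over them with $p=16$,
\[
\E\max_{i,x}\sup_{t\le t_{i+1}}|Y^i_t(x)|^{16}\le c\,2^{4j}\,2^{-8j}.
\]
Taking sixteenth roots completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tight}]
{\bf Increments in space.} Let $g$ be a Lipschitz function on $K$. By \eqref{local}, $\|g\|_H$ is bounded by a constant $c_g$ that does not depend on $n$. For $J\ge1$, write
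\[
U_t=\Big[P_tg+\sum_{j<J}\Pi_jZ_t\Big]+\Big[P_t(U_0-g)+\sum_{j\ge J}\Pi_jZ_t\Big].
\]
The first bracket has $H$-norm at most $c_g+2^J\|Z_t\|_2\le c_g+c\,2^J$. We apply Lemma \ref{L:CS} to it and Lemma \ref{L:key} to the second bracket, and obtain
\[
\limsup_n\,\E\sup_{t\le T}\,\max_{d(x,y)\le\delta}|U_t(x)-U_t(y)|\le c\,(c_g+2^J)\,\delta^{1/2}+2\sup_K|\chi f_0-g|+c\,2^{-J/4}.
\]
Let $\delta\to0$, then $J\to\infty$, and then let $g\to\chi f_0$ uniformly. Each interpolated value of $u^n_t$ is a convex combination of its values at demes within distance $4\sup_e1/L^e$. Since $\chi$ was arbitrary, for every compact $K_0$ we conclude that
\begin{equation}\label{space}
\lim_{\delta\to0}\limsup_n\,\E\sup\big\{|u^n_t(x)-u^n_t(y)|:\ t\le T,\ x,y\in K_0,\ d(x,y)\le\delta\big\}=0 .
\end{equation}

\smallskip\noindent{\bf Increments in time.} Let $\phi\in\cD$. The drift of $(u^n_t,\phi)_n$ in \eqref{semi} is bounded. The martingale $N^n(\phi)$ has jumps that tend to zero uniformly, and its bracket grows at a bounded rate. For $0<\tau\le1$, apply \eqref{mart} with $p=4$ on successive intervals of length $\tau$:
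\[
\limsup_n\,\E\max_{i\le T/\tau}\,\sup_{0\le s\le\tau}|N^n_{i\tau+s}(\phi)-N^n_{i\tau}(\phi)|^4\le c\,\tau^{-1}\tau^2 .
\]
So the modulus of continuity of $t\mapsto(u^n_t,\phi)_n$ on $[0,T]$ at scale $\tau$ tends to zero in mean, as $n\to\infty$ and then $\tau\to0$.

Given $\delta>0$, choose finitely many probability densities $\phi\in\cD$ so that each $x\in K_0$ has one of them supported within distance $\delta$. By \eqref{space} for a neighborhood of $K_0$, the supremum over $t\le T$ and $x\in K_0$ of the error in replacing $u^n_t(x)$ by this $(u^n_t,\phi)_n$ tends to zero in mean, as $n\to\infty$ and then $\delta\to0$. Hence \eqref{space} also holds for the joint modulus of continuity in $(t,x)$.

It then holds for the continuous, $[0,1]$-valued fields $n\int_t^{t+1/n}u^n_s(x)\,ds$. By the Arzel\`a--Ascoli theorem they are tight for locally uniform convergence on $[0,\infty)\times\Gamma$. Their difference from $u^n$ tends to zero locally uniformly in probability, which proves the proposition.
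\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
By Proposition \ref{P:tight} and \eqref{limit}, every subsequence of $u^n$ has a further subsequence that converges to a continuous solution of \eqref{MP} started from $f_0$. By Lemma \ref{L:unique}, all these limits have the same law.
\end{proof}

\section{Appendix}

\subsection{Solutions to SPDE on graphs}\label{S:sol}

A weak solution clearly satisfies \eqref{MP}. Conversely, assume \eqref{MP} and put $\rho=\sqrt{\gamma u(1-u)}$. Since $\cD$ is dense in $L^2(m)$, the martingales $N(\phi)$ extend to a continuous orthogonal martingale measure with intensity $\rho^2\,dm\,ds$. Enlarge the space to carry an independent white noise $W'$, and set
\[
dW=\1_{\{\rho>0\}}\rho^{-1}\,dN+\1_{\{\rho=0\}}\,dW'.
\]
By L\'evy's characterization $W$ is a white noise, and $dN=\rho\,dW$.

\subsection{Proof of Lemma \ref{L:unique}}\label{S:unique}

\head{Moment equations}
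Let $\Gamma^*$ be the disjoint union of the spaces $\Gamma^k$, $k\ge1$. For $y\in\Gamma^k$, let $y^{+i}\in\Gamma^{k+1}$ be $y$ with a second copy of $y_i$ appended, and let $y^{-j}$ be $y$ with $y_j$ deleted.

A \emph{test function} is a product $\Phi(y)=\prod_{i=1}^k\phi_i(y_i)$ on some $\Gamma^k$, with $0\le\phi_i\in\cD$. We write $(f,\Phi)=\int f\Phi\,dm^{\otimes k}$, and $\cL\Phi$ for the sum of the actions of $\cL$ on the $k$ variables. Define Radon measures on $\Gamma^k$ by
\[
\mu_i(dy)=\mu(dy_i)\prod_{l\ne i}m(dy_l),\qquad \nu_{ij}(dy)=\gamma(y_i)\,\delta_{y_i}(dy_j)\prod_{l\ne j}m(dy_l).
\]
For continuous $f:\Gamma^*\to\R$, put
\begin{align*}
\cA(f,\Phi)&=(f,\cL\Phi)+\sum_i\int\big[f(y^{+i})-f(y)\big]\Phi\,d\mu_i+\sum_{i<j}\int\big[f(y^{-j})-f(y)\big]\Phi\,d\nu_{ij},\\
R(\Phi)&=\sum_i\int\Phi\,d\mu_i+\sum_{i<j}\int\Phi\,d\nu_{ij}.
\end{align*}
Note that $\cA(1,\Phi)=0$.

Let $u$ solve \eqref{MP}, and write $z=1-u$ and $p_t(y)=\prod_iz_t(y_i)$. The process $(z_t,\phi_i)$ has drift $(z_t,\cL\phi_i)+\int\phi_i(z_t^2-z_t)\,d\mu$. Its covariation with $(z_t,\phi_j)$ grows at rate $(\gamma(z_t-z_t^2),\phi_i\phi_j)$. It\^o's product rule for $(p_t,\Phi)=\prod_i(z_t,\phi_i)$ shows that
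\begin{equation}\label{prodMP}
(p_t,\Phi)-\int_0^t\cA(p_s,\Phi)\,ds\quad\text{is a martingale for every test function }\Phi .
\end{equation}

This is a martingale problem on the Polish space $\CG$, given by pairs of bounded continuous functions of $u_t$. For such a problem we have the following theorem \cite[Chapter 4, Theorem 4.2 and Corollary 4.3]{EK}. If, for every initial law, any two c\`adl\`ag solutions have the same one-dimensional distributions, then any two c\`adl\`ag solutions with a common initial law have the same law.

So let $u,\tilde u$ be c\`adl\`ag solutions of \eqref{prodMP} with the same initial law. For $\lambda>0$, set
\[
F(y)=\int_0^\infty e^{-\lambda t}\big[\E p_t(y)-\E\tilde p_t(y)\big]\,dt,\qquad y\in\Gamma^* .
\]
This function is bounded, and it is continuous by dominated convergence. Taking expectations and Laplace transforms in \eqref{prodMP} gives
\begin{equation}\label{resolvent}
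\cA(F,\Phi)=\lambda(F,\Phi)\quad\text{for every test function }\Phi .
\end{equation}
It suffices to show that $F=0$ for all large $\lambda$. Indeed, right-continuity in $t$ then gives $\E p_t=\E\tilde p_t$ for all $t$, and these moments determine the law of the bounded continuous function $u_t$.

We need a Lyapunov function, and a weak form of the fact that the Laplacian is non-positive at a maximum.

\begin{lemma}\label{L:lyap}
There is a continuous $\Psi:\Gamma^*\to[1,\infty)$ with compact sublevel sets such that, for all large $\lambda$ and all test functions $\Phi$,
\[
\cA(\Psi,\Phi)\le\lambda(\Psi,\Phi)-R(\Phi).
\]
\end{lemma}

\begin{proof}
Fix $o\in\Gamma$ and put $\kappa=2\sup\hat\beta/\inf\alpha$. Cut each edge into intervals with lengths in $[\ell_0,2\ell_0]$. On each interval, let $g$ be the cubic that agrees with $d(o,\cdot)$ at both ends, with inward slope $-\kappa$ at an end that is a vertex and slope $0$ at any other end. Then $g-d(o,\cdot)$, $g'$ and $g''$ are bounded on $\Gamma$.

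The function $h=e^{g-\inf g}\ge1$ has compact sublevel sets. For all large $\lambda$ it satisfies $\cL h+2\beta h\le\lambda h$ on the edges. At each vertex, $\sum_e\alpha_e\partial_eh(v)+2\hat\beta(v)h(v)\le0$. By \eqref{green},
\begin{equation}\label{super}
(h,\cL\phi)+2\int h\phi\,d\mu\le\lambda(h,\phi),\qquad 0\le\phi\in\cD .
\end{equation}
Take $\Psi(y)=\sum_ih(y_i)$. Its sublevel sets are compact, because $\Psi\ge k$ on $\Gamma^k$. Since $(1,\cL\phi_l)=0$,
\[
\cA(\Psi,\Phi)=\sum_i\Big[(h,\cL\phi_i)+\int h\phi_i\,d\mu\Big]\prod_{l\ne i}(1,\phi_l)-\sum_{i<j}\int h(y_j)\,\Phi\,d\nu_{ij}.
\]
Now use \eqref{super} and $h\ge1$.
\end{proof}

\begin{lemma}\label{L:max}
Let $w\le0$ be continuous on $\Gamma^k$, with $w(x)=0$. Every neighborhood of $x$ contains the support of a test function $\Phi\ne0$ such that $(w,\cL\Phi)\le0$.
\end{lemma}

\begin{proof}
A small ball around $x_i$ is a star centered at $x_i$, with two arms if $x_i\notin V$. On this ball put
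\[
g_i(s,y)=s^{-1/2}\exp\Big(-\frac{d(x_i,y)^2}{4\alpha(y)s}\Big),\qquad s>0 .
\]
This function is continuous and solves $\partial_sg_i=\cL g_i$ on each arm. Its derivative at $x_i$ along each arm is zero, and its integral is bounded uniformly in $s$.

Choose a smooth convex function $\psi$ on $[0,\infty)$ that vanishes exactly on $[0,1]$ and has $0\le\psi'\le1$. Let $\phi_{i,s}=\psi(g_i(s,\cdot))$, extended by zero. Its support shrinks to $x_i$ as $s\downarrow0$. So for small $s$ it is a non-zero element of $\cD$, its integral is bounded uniformly in $s$, and
\[
\cL\phi_{i,s}-\partial_s\phi_{i,s}=\alpha\,\psi''(g_i)\,(g_i')^2\ge0 .
\]
Hence the product $\Phi_s(y)=\prod_i\phi_{i,s}(y_i)$ satisfies $\cL\Phi_s\ge\partial_s\Phi_s$.

The function $q(s)=(w,\Phi_s)$ is differentiable and non-positive. It tends to $0$ as $s\downarrow0$, because $w(x)=0$. By the mean value theorem, $q'(s)\le0$ for some arbitrarily small $s$. For such $s$, since $w\le0$,
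\[
(w,\cL\Phi_s)\le(w,\partial_s\Phi_s)=q'(s)\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:unique}]
Let $\lambda$ be large enough for Lemma \ref{L:lyap}, and suppose that $F$ is positive somewhere. For small $\eta>0$, the function $F-\eta\Psi$ then attains a positive maximum $\theta$ over $\Gamma^*$, at some point $x\in\Gamma^k$. Put $w=F-\eta\Psi-\theta\le0$. Take $\Phi$ from Lemma \ref{L:max}, supported in the set where $w>-\min(\eta,\theta)$.

For $y$ in the support of $\Phi$ and any $y'\in\Gamma^*$, we have $w(y')-w(y)\le\eta$. Therefore
\[
\cA(w,\Phi)\le(w,\cL\Phi)+\eta R(\Phi)\le\eta R(\Phi).
\]
On the other hand, $F-\eta\Psi=w+\theta>0$ on that support. By \eqref{resolvent} and Lemma \ref{L:lyap},
\[
\cA(w,\Phi)\ge\lambda(F-\eta\Psi,\Phi)+\eta R(\Phi)>\eta R(\Phi).
\]
This contradiction shows that $F\le0$. Exchanging $u$ and $\tilde u$ gives $F=0$.
\end{proof}

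\subsection{Generalizations}

The same proof applies to the $[0,1]$-valued interacting diffusions of \cite[Theorem 2]{Fan}. They satisfy \eqref{semi} with $m_n(x)=1/L_x$ and continuous martingales. The sum defining $S_s$ now has only terms with $y=x$. At an end deme at $v$ we have $\mu_{xx}=\hat\beta(v)/\deg(v)$ and $\sigma_s(x)=0$. At any other deme of $e$ we have $\mu_{xx}=\beta_e/L^e$ and $\sigma_s(x)=\gamma_eu^n_s(x)(1-u^n_s(x))$. Lemma \ref{L:cons} and \eqref{bounded} still hold, so the rest of Section \ref{S:proof} applies unchanged, and these diffusions also converge to the solution of \eqref{spde}.

\begin{thebibliography}{99}\small

\bibitem{AT} S.~Athreya and R.~Tribe. Uniqueness for a class of one-dimensional stochastic PDEs using moment duality. \emph{Ann. Probab.} 28 (2000), 1711--1734.

\bibitem{BMS} C.~Barnes, L.~Mytnik and Z.~Sun. Wright--Fisher stochastic heat equations with irregular drifts. arXiv:2402.11160.

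\bibitem{Blount} D.~Blount. Law of large numbers in the supremum norm for a chemical reaction with diffusion. \emph{Ann. Appl. Probab.} 2 (1992), 131--141.

\bibitem{CF} S.~Cerrai and M.~Freidlin. SPDEs on narrow domains and on graphs: an asymptotic approach. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 865--899.

\bibitem{CK} C.~Costantini and T.~G. Kurtz. Viscosity methods giving uniqueness for martingale problems. \emph{Electron. J. Probab.} 20 (2015), no.~67.

\bibitem{Croydon} D.~A. Croydon. Scaling limits of stochastic processes associated with resistance forms. arXiv:1609.05666.

\bibitem{CLS} C.~Cuchiero, M.~Larsson and S.~Svaluto-Ferro. Probability measure-valued polynomial diffusions. arXiv:1807.03229.

\bibitem{DF} R.~Durrett and W.-T.~L. Fan. Genealogies in expanding populations. \emph{Ann. Appl. Probab.} 26 (2016), 3456--3490.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

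\bibitem{Fan} W.-T.~L. Fan. Stochastic PDEs on graphs as scaling limits of discrete interacting systems. \emph{Bernoulli} 27 (2021). arXiv:1708.01793. Our references are to the arXiv text.

\bibitem{FSY} W.-T.~L. Fan, Z.~Sun and J.~Yang. Comparison principles for stochastic reaction-diffusion equations on metric measure spaces. arXiv:2610.07790.

\bibitem{Forien} R.~Forien. The stepping stone model in a random environment and the effect of local heterogeneities on isolation by distance patterns. \emph{Electron. J. Probab.} 24 (2019), no.~57.

\bibitem{GY} A.~Gonz\'alez Casanova and J.~Yang. From individual-based models to general stochastic reaction diffusion equations. arXiv:2610.02669.

\bibitem{KR} A.~Klimek and T.~C. Rosati. The spatial $\Lambda$-Fleming--Viot process in a random environment. arXiv:2004.05931.

\bibitem{KT} J.~Koskela and O.~Tough. Well-posedness for Wright--Fisher SPDEs with measurable drift. arXiv:2609.23518.

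\bibitem{MW} J.-C. Mourrat and H.~Weber. Convergence of the two-dimensional dynamic Ising--Kac model to $\Phi^4_2$. \emph{Comm. Pure Appl. Math.} 70 (2017), 717--812.

\bibitem{MT} C.~Mueller and R.~Tribe. Stochastic p.d.e.'s arising from the long range contact and long range voter processes. \emph{Probab. Theory Related Fields} 102 (1995), 519--545.

\bibitem{Shiga} T.~Shiga. Stepping stone models in population genetics and population dynamics. In \emph{Stochastic Processes in Physics and Engineering}, Reidel, 1988, 345--355.

\bibitem{Walsh} J.~B. Walsh. An introduction to stochastic partial differential equations. In \emph{Lecture Notes in Math.} 1180, Springer, 1986, 265--439.

\bibitem{Watson} N.~A. Watson. A theory of subtemperatures in several variables. \emph{Proc. London Math. Soc.} (3) 26 (1973), 385--417.

\end{thebibliography}
\end{document}
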